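# The low-temperature phase diagram of the second-neighbour Ising model on the face-centred cubic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the low-temperature phases of the zero-field Ising model on the face-centred cubic lattice, for every ratio of first- and second-neighbour interactions. There are five ordered phases: the ferromagnet, L1₀, I4₁/amd, L1₁ and the cubic antiferromagnet D4. We locate all five first-order boundaries and show that no further phase emerges from any of the three infinitely degenerate points. With ferromagnetic first neighbours the low-temperature antiferromagnet is D4, rather than the L1₁ reported from simulation. If the second-neighbour coupling is strong, heating converts D4 into L1₁ at $T\simeq4J_1/\ln2$, so that L1₁ is an intermediate phase stabilised by entropy.

## 1. Introduction

Energy alone does not decide which phases of a frustrated Ising model are stable. On the face-centred cubic (fcc) lattice, inequivalent crystals share the ground state energy over a whole range of couplings, and at special couplings infinitely many do. Their free energies differ by amounts that are exponentially small at low temperature, and so are hard to resolve by simulation or mean field theory.

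With nearest-neighbour (NN) and next-nearest-neighbour (NNN) interactions, the Hamiltonian is

$$\mathcal H=-J_1\sum_{\rm NN}S_iS_j-J_2\sum_{\rm NNN}S_iS_j,\qquad S_i=\pm1. \tag{1}$$

We write $K=(K_1,K_2)=(J_1,J_2)/T$. The pressure $p(K)$ is the logarithm of the partition function per site.

The ground state energies have long been known [1–3]. At $J_2=0$, low-temperature series favour L1₀ [4,5]. Bricmont and Slawny [6] proved this with their theory of dominant ground states (see also [7]). For $J_2>0$, ordinary Pirogov–Sinai theory applies [8]. Balla, Iqbal and Penc [9] wrote the Hamiltonian at the degenerate points as sums of squares and enumerated Ising ground states on finite clusters.

More recently, Jurčišinová and Jurčišin [10] predicted a narrow phase between two antiferromagnets from a recursive-lattice approximation. Ackland [11] disputed their sublattice ansatz and found four ordered phases by Monte Carlo simulation: ferromagnetic (FM), L1₀, I4₁/amd and L1₁. Here we settle the question at low temperature.

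Call a crystal $q$ *stable* if there is a periodic Gibbs state in which each spin differs from $q$ with probability at most $e^{-c|K|}$.

**Theorem.** There are constants $K_0,c>0$ such that the region $|K|\ge K_0$ is divided into five parts by the following curves.

| | Phases separated | Side | Curve |
|---|---|---|---|
| (a) | FM, L1₀ | $K_2>0$ | $K_1=0$ |
| (b) | L1₀, I4₁/amd | $K_1<0$ | $K_2=-\frac12e^{16K_1}+O(e^{20K_1})$ |
| (c) | I4₁/amd, L1₁ | $K_1<0$ | $K_2=\frac12K_1-\frac14e^{8K_1}-\frac34e^{10K_1}+O(e^{12K_1})$ |
| (d) | L1₁, D4 | $K_2<0$ | $K_1=\frac14\ln2+O(e^{8K_2})$ |
| (e) | D4, FM | $K_1>0$ | $K_2=-K_1-\frac54e^{-24K_1}+O(e^{-28K_1})$ |

In each part, the symmetry variants of the named crystal are stable. On each curve both adjoining crystals are stable and $\nabla p$ jumps. The only other stable crystals occur on the axis $K_1=0$, where the lattice decouples: L1₂ for $K_2>0$ and D4 for $K_2<0$.

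The list is complete in the following sense. In every periodic Gibbs state, the expected fraction of sites whose surrounding $5\times5\times5$ cube (in the coordinates of section 2) does not show a stable crystal is at most $e^{-c|K|}$.

Curve (a) is elementary, and the leading term of (b) expresses the selection mechanism of [4–6]. The main new results are (c), (d), (e) and completeness across all the degenerate points. We know of no earlier determination of these.

## 2. Ground state structures

We take the sites to be the points $r=(x,y,z)\in\mathbb Z^3$ with even coordinate sum. They form four simple cubic sublattices. Each odd point is the centre of an octahedron, and we denote the spin sums on its three diagonals by $d_1,d_2,d_3$. Let $h$ have period 4, with values $+,+,-,-$ at $0,1,2,3$.

| Structure | $S_r$ | Variants | Energy per site |
|---|---|---|---|
| FM | $1$ | 2 | $-6J_1-3J_2$ |
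| L1₀ | $(-1)^z$ | 6 | $2J_1-3J_2$ |
| I4₁/amd | $(-1)^xh(z)$ | 12 | $2J_1-J_2$ |
| L1₁ | $(-1)^{(x+y+z)/2}$ | 8 | $3J_2$ |
| D4 | $h(x)h(y)h(z)$ | 8 | $3J_2$ |

*Table 1. The five crystals.*

L1₁ and D4 together make up the 16 *type II* states, in which every NNN pair is antiparallel. The product of the spins on any elementary tetrahedron is $-1$ in L1₁ and $+1$ in D4.

Along four rays, (1) is a sum of squares up to a constant (compare [9]):

$$\begin{aligned}
J&=(0,1):&&\tfrac12\sum_{\rm NNN}(S_i-S_j)^2, &\quad J&=(-1,0):&&\tfrac14\sum_{\rm tet}\Big(\sum_{i\in\rm tet}S_i\Big)^2,\\
J&=(-1,-\tfrac12):&&\tfrac14\sum_{\rm oct}(d_1+d_2+d_3)^2, & J&=(1,-1):&&\tfrac14\sum_{\rm oct}\sum_{i<j}(d_i-d_j)^2.
\end{aligned}\tag{2}$$

Every other $J$ is a positive combination of two adjacent rays. A *defect* is a non-zero square, and a ground state is a configuration without defects.

At $(0,1)$ each sublattice is uniform, which gives FM, L1₀ and L1₂. At $(-1,0)$ the ground states are the arbitrary stackings of chequerboard planes along a cubic axis [1,2].

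At $(1,-1)$ they are D4 and the arbitrary stackings of uniform $\{111\}$ planes. To see this, note that $d_1=d_2$ makes each plane of constant $z$ the sum of a function of $x+y$ and a function of $x-y$. The spins take only two values, so one of these functions is constant. There are then two cases.

- Two adjacent planes depend on the same variable, say $x+y$. Then $d_3=d_1$ forces all planes to do so. The same argument in an $xz$ plane shows that $S$ is a function of $x+y+z$ or of $x+y-z$.
- No plane is uniform and the two variables alternate. Then $d_1=d_3$ is constant in each plane, hence zero, and the state is of type II.

In the four open sectors between the rays, the ground states are respectively FM, L1₀, I4₁/amd and type II.

We shall not need to classify the ground states at $(-1,-\frac12)$. The following lemma takes the place of a classification. The dilation step in its proof is due to Kari and Szabados [12].

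**Lemma 1.** Fix $J\ne0$. A configuration with at most $k$ defects differs from some ground state at no more than $n(k)<\infty$ sites. A finite modification of a given configuration is determined by the values of the linear forms in (2).

*Proof.* Extend $S$ by zero to the odd points. The linear forms are Laurent polynomials in the unit shifts $t_1,t_2,t_3$, applied to $S$. No non-zero polynomial annihilates a non-zero function of finite support, which gives the second statement.

There are always two coprime polynomials $P,P'$ such that $PS$ and $P'S$ vanish beyond a fixed distance from the defects. Put $D_i=t_i+t_i^{-1}$. For three of the rays we take

- $1-t_1^2$ and $1-t_2^2$;
- $1+t_1t_2+t_2t_3+t_3t_1$ and $t_1+t_2+t_3+t_1t_2t_3$;
- $D_1-D_2$ and $D_1-D_3$.

For $(-1,-\frac12)$ take $P=D_1+D_2+D_3$ and $P'=P(t_1^5,t_2^5,t_3^5)$. Then $P'S\equiv P^5S \pmod 5$, and $P'S$ takes values in $\{0,\pm2,\pm4,\pm6\}$, so it vanishes wherever $P^5S$ does. The polynomial $P$ is irreducible, since a factorisation of $t_3^2+(D_1+D_2)t_3+1$ would express $D_1+D_2$ as a sum of two monomials. It does not divide $P'$, as we see by setting $t_1=t_2=1$ and $D_3=-4$.

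Split the defects into well-separated groups of bounded diameter. The identity $P'(PS)=P(P'S)$ holds for each group separately. By unique factorisation, $PS=Pf$ and $P'S=P'f$ for some $f$ supported on at most $n(k)$ points.

Now $\omega=S-f$ is annihilated by two coprime polynomials. The quotient ring has dimension at most one, so the translates of $\omega$ by monomials of degree at most $m$ span a space of dimension $O(m)$. Those of $\omega^2-S^2$ therefore span dimension $O(m^2)$. But $\omega^2-S^2$ has finite support, and if it were non-zero its translates, of order $m^3$ in number, would be independent. Hence $\omega$ is a spin configuration. Each remaining linear form applied to $\omega$ has finite support and is annihilated by $P$, so it vanishes. ∎

Let $E(X)$ be the energy needed to flip a finite set $X$ in a ground state. We call $X$ connected if it is connected by NN and NNN bonds. Appendix B proves the following.

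**Lemma 2.** (i) At $J=(1,-1)$, the connected sets with $E\le24$ are a site (12), a satisfied bond (20), and an NN triangle or tetrahedron of equal spins (24).

(ii) At $J=(-1,-\frac12)$, the connected sets with $E\le12$ are:

- $E=6$: a site;
- $E=8$: an antiparallel NN pair;
- $E=10$: an antiparallel NNN pair, or a three-site chain;
- $E=12$: certain three-site sets, a four-site chain, a star, a square, a rhombus, a rectangle or a regular hexagon.

Spins alternate along the edges of these figures. A chain has NN edges meeting at $120^\circ$ or $180^\circ$. A star has three coplanar NN edges at $120^\circ$. A rectangle has two NN and two NNN edges, and the other polygons have NN edges.

## 3. Low-temperature expansions

### 3.1. When the series decides stability

Fix a direction $J^0$ and write $K=\beta J^0+\kappa$, with $|\kappa|\le\theta\beta$ and $\xi=e^{-\beta}$. By compactness of the circle of directions, it suffices to prove the theorem for each $J^0$, with $\theta$ small and $\beta$ large.

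The low-temperature series about a ground state is a sum over clusters of connected flipped sets. The *order* of a cluster is its total energy at $J^0$. Fix a large truncation order $N$. Let $\pi_r$ be the share of site $r$ in the truncated series for $p$, including the ground state term. For a periodic state $q$, let $s_q$ be the mean of $\pi_r$.

We write $\simeq$ for equality on ground states up to finitely many *gradient terms* $a(F_{r+v}-F_r)$, where $F$ is a fixed local function and $a=O(1+|\kappa|)$.

**Proposition.** Let $Q$ be a symmetric set of ground states of period 4 along each axis. Suppose $Q$ consists exactly of the ground states on which a fixed local indicator $\chi_r$ vanishes identically. Suppose also that, uniformly on some set of couplings as $\beta\to\infty$,

$$\pi_r\simeq{\rm const}-v_r+o(\varepsilon),\qquad v_r\ge\varepsilon\chi_r,\qquad \xi^{30}\le\varepsilon\le1, \tag{3}$$

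where $v_r$ has fixed range and vanishes identically on at least one member of $Q$.

Then, for small $\theta$ and large $\beta$, near each such coupling we have $p=\max_{q\in Q}p_q$. Here $p_q-s_q$ and its first six derivatives are $o(\xi^N)$. The maximisers are exactly the stable crystals, and they are complete in the sense of the theorem.

The proof is in appendix A. If there are finitely many ground states, (3) holds with $\chi=0$ after averaging over a period cell. This settles the open FM, L1₀ and I4₁/amd sectors.

It also settles the direction $(0,1)$. At $K_1=0$ all 16 states are stable by symmetry, and $\partial p_q/\partial K_1$ is close to $6$, $0$ and $-2$ for FM, L1₂ and L1₀. Convexity of $p$ leaves only FM for $K_1>0$ and only L1₀ for $K_1<0$.

For the other curves we use the following observation. Suppose that along a segment only two structures can be stable, and that they exchange stability. Suppose that at every coexistence point their pressure difference has a non-zero derivative of one fixed sign. Then there is exactly one crossing, it is of first order, and the implicit function theorem gives a curve.

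### 3.2. D4 against L1₁

Let $J^0$ lie in the closed sector from $(-1,-\frac12)$ to $(1,-1)$. Flipped spins in a type II state $q$ form a lattice gas of activity $e^{12K_2}$. The Mayer factor of an NN pair is

$$e^{4K_1q_iq_j}-1=A+Bq_iq_j,\qquad A=\cosh4K_1-1,\quad B=\sinh4K_1 .$$

Reversing one sublattice exchanges D4 and L1₁. Only clusters that meet all four sublattices can therefore distinguish them.

Consider first one flip on each sublattice, and average over the eight variants of each structure. A term distinguishes the structures only if every vertex meets an odd number of $B$ edges. Graphs with a leaf cancel, because the four neighbours of a site on another sublattice have total spin zero.

The remaining graphs lie on tetrahedra (2 per site) or rhombi (12 per site), and these two figures have opposite spin products. A four-cycle contributes $2A^2B^2$. A four-cycle with one diagonal contributes $2A^3B^2+2A^2B^3$. The complete graph contributes $3A^4B^2+4A^3B^3+B^6$. A tetrahedron carries 3, 6 and 1 of these graphs, and a rhombus carries 1, 1 and 0.

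The total is the tetrahedron spin product multiplied by

$$-12A^2B^2+6A^4B^2+8A^3B^3+2B^6=4A^2B^2w(w-2),\qquad w=e^{4K_1},$$

where we used $B^2=A^2+2A$. Thus the difference $\Delta=p_{\rm D4}-p_{{\rm L1}_1}$, averaged over variants, has leading part

$$\Delta_0=e^{48K_2}\,\frac{(w-1)^6(w+1)^2(w-2)}{2w^3}. \tag{4}$$

On the rays $(-1,-\frac12)$, $(0,-1)$ and $(1,-1)$, the leading order of (4) is 12, 48 and 24 respectively. Distinguishing clusters with five or more flips have strictly larger order on all three rays. On the outer two this follows from Lemma 2, since alternating hexagons do not occur in type II states. On the middle ray their order is at least $3\times12+20=56$. Orders are linear in $J^0$, so the strict inequality holds throughout the sector. Hence (4) gives the sign of $\Delta$ in every direction except $(0,-1)$.

Near that direction, $\Delta-\Delta_0$ and its derivatives are $O(e^{56K_2+C|K_1|})$. The simple zero at $w=2$ gives curve (d). It remains to control the sixfold zero at $K_1=0$.

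Here the ordinary contours of the spin model satisfy the Peierls condition, so we may use the usual Pirogov–Sinai functions $p_q$ on $|K_1|\le1$ [13,14]. These obey the same estimates. Where $q$ is stable, their derivatives are the absolutely convergent sums of cumulants in the phase $q$. At $K_1=0$ all 16 phases are stable, and each is a product of four independent antiferromagnets.

The $j$th derivative in $K_1$ at that point is a sum of joint cumulants of $j$ NN bonds. Expand each into products of cumulants of the $2j$ end spins, with each factor confined to one sublattice. A factor containing a single spin cancels when its position is summed, as a leaf did above. A term that distinguishes the structures has an odd number of ends on each sublattice, and so at least three. This requires $2j\ge12$.

Thus $\Delta$ vanishes at $K_1=0$ together with its first five derivatives. Taylor's theorem gives $\Delta-\Delta_0=O(K_1^6e^{56K_2})$, so $\Delta<0$ on both sides of $K_1=0$.

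### 3.3. L1₀ against I4₁/amd

At each of the three infinitely degenerate rays we take $\beta=|K_1|$, so that $\kappa$ is a scalar shift of $K_2$.

Let $J^0=(-1,0)$. In a stacking along $z$, put $\phi_n=1$ if planes $n-1$ and $n+1$ agree, and $\phi_n=0$ otherwise. Then L1₀ has $\phi\equiv1$ and I4₁/amd has $\phi\equiv0$. The NNN sum per site is $\simeq1+2\phi$.

Let $f$ equal $S$ on an NN-connected flipped set and zero elsewhere. Project two adjacent planes of $f$ onto a function $F$ on $\mathbb Z^2$. By (2), the slab between them costs $\|(1+t_1)(1+t_2)F\|^2$. For $F\ne0$ this is at least 4, with equality only for a filled rectangle of alternating signs. A set occupying $m$ planes therefore has $E\ge4(m+1)$.

In the case of equality, the outer planes contain one site each. The planes next to them contain one site, or two sites at distance 2.

- For $m=3$ and $E=16$, we obtain four chains and $\phi_n$ squares per site.
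- For $m=4$ and $E=20$, the occupancies $1111$, $1211$, $1121$ and $1221$ occur $8$, $2\phi_n$, $2\phi_{n+1}$ and $2\phi_n\phi_{n+1}$ times per site.

Every other cluster of order at most 20 occupies at most three planes. Those in one or two planes contribute constants. Those in three have order 20 and contribute affine functions of a single $\phi_n$. Hence

$$\pi\simeq{\rm const}+\tau_1\phi_n-\xi^{20}(\phi_n-\phi_{n+1})^2+O(\xi^{24}+|\kappa|\xi^8),\qquad \tau_1=2\kappa+\xi^{16}+O(\xi^{20}), \tag{5}$$

for $|\kappa|\le\xi^{14}$. The gradient terms are local. They can be chosen to vanish where $\phi\equiv1$, and elsewhere an antiparallel NNN pair identifies the stacking axis.

Equation (5) verifies (3), with $Q$ consisting of L1₀ and I4₁/amd and $\varepsilon$ a constant multiple of $\xi^{20}$. Setting $\tau_1=0$ gives curve (b).

### 3.4. The ferromagnet against D4

Let $J^0=(1,-1)$. Let $\phi$ indicate an octahedron of equal spins, and let $\delta$ indicate a D4 neighbourhood.

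Per site, the NNN sum is $6\phi-3$ and there are six satisfied bonds. There are $2+6\phi$ triangles and $2\phi+\frac12\delta$ tetrahedra of equal spins. For $|\kappa|\le\xi^{16}$, Lemma 2(i) gives

$$\pi\simeq{\rm const}+(6\kappa+8\xi^{24})\phi+\tfrac12\xi^{24}\delta+O(\xi^{28}). \tag{6}$$

A reversal between adjacent planes of a stacking has $\phi=\delta=0$. It loses at least $\frac12\xi^{24}$ per site to the better of FM and D4. So (3) holds with $Q$ consisting of these two structures. They cross at $\kappa=-\frac54\xi^{24}+O(\xi^{28})$, which is curve (e).

### 3.5. I4₁/amd against L1₁

Let $J^0=(-1,-\frac12)$. In a ground state each octahedron has diagonal sums $(0,0,0)$ or a permutation of $(2,-2,0)$. Let $\phi$ indicate the second case. Per site, there are $3+\phi$ antiparallel NN pairs and $3-2\phi$ antiparallel NNN pairs.

Let $g_{abc}$ be the mean of $S_rS_{r+v}$ over the cubic images $v$ of $(a,b,c)$. Then $g_{110}\simeq-\phi/3$ and $g_{200}\simeq-1+4\phi/3$. Two further identities hold at every site:

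$$g_{211}=-g_{110},\qquad g_{220}=-g_{200}-\tfrac14(1-g_{400}).$$

The first comes from summing the octahedra centred at $r+(\pm1,\pm1,\pm1)$. The second holds because $D_1+D_2+D_3$ divides $\sum_iD_i^4-2\sum_{i<j}D_i^2D_j^2$.

A site has 24 pairs of neighbours at $120^\circ$ and six at $180^\circ$. The number of alternating three-site chains centred on it is therefore

$$6(1-2g_{110}+g_{211})+\tfrac32(1-2g_{110}+g_{220})\simeq9+5\phi-\tfrac38(1-g_{400}).$$

For $|\kappa|\le\xi^7$, Lemma 2(ii) now gives

$$\pi\simeq{\rm const}+(4\kappa+\xi^8+3\xi^{10})\phi-\tfrac38\xi^{10}(1-g_{400})+O(\xi^{12}). \tag{7}$$

L1₁ has $\phi\equiv0$, I4₁/amd has $\phi\equiv1$, and both have $g_{400}=1$. So (3) holds with $\varepsilon=\xi^{10}/8$ and $Q$ the set of *all* ground states of period 4. We compare these in section 4.

Finally, suppose that $\kappa$ lies outside the window of (5), (6) or (7). The non-constant cluster terms are then $o(\min(1,|\kappa|))$. The shift $(0,\kappa)$ is a multiple of $J^0$ plus a positive multiple of an adjacent ray. The squares (2) of that ray supply $v_r$ in (3), and $Q$ is the set of ground states of the adjacent open sector. Where these are of type II, section 3.2 decides between them.

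## 4. Sublattice structures

A period-4 ground state at $(-1,-\frac12)$ contains only wavevectors in $\frac\pi2\mathbb Z^3$ with $\sum_i\cos k_i=0$. These form two stars, those of $(\frac\pi2,\frac\pi2,\frac\pi2)$ and $(\pi,0,\frac\pi2)$. On each simple cubic sublattice we therefore have

$$S=a\sigma_1\sigma_2\sigma_3+b_1\sigma_1+b_2\sigma_2+b_3\sigma_3,$$

where $\sigma_i=\pm1$ alternates along axis $i$. The $b_i$ component is a chequerboard in each plane normal to that axis. It ties together the two sublattices lying in such a plane, so there is one amplitude for each of the six pairs of sublattices.

There are 16 odd functions from $\{\pm1\}^3$ to $\{\pm1\}$. Eight have a single coefficient $\pm1$. The other eight are majority functions, with all four coefficients $\pm\frac12$. It follows that either all four sublattices are of majority type, or the pairs with non-zero amplitude are disjoint. This gives 140 states:

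- no pair: the 16 type II states;
- one pair: 48 variants of a mixed structure M, equal to $(-1)^xh(z)$ for even $z$ and $(-1)^{(x+y+z)/2}$ for odd $z$;
- two pairs: the 12 variants of I4₁/amd;
- majority type: 64 variants, related by translation and inversion, of the structure
$${\rm C}={\rm sgn}\,[(-1)^yh(x)+(-1)^zh(y)+(-1)^xh(z)].$$

The mean $\bar\phi$ is $\frac12$ in M and $\frac34$ in C. Both tie with L1₁ and I4₁/amd at the crossing in (7), so both are candidates for an intermediate phase. We must go to order 12.

Pairs of single flips contribute a constant at this order. The three-site counts are linear in the cubically averaged pair correlations. Since only two stars are present, these are affine in $\bar\phi$. It remains to count the larger figures of Lemma 2(ii).

Table 2 lists the antiparallel NN directions at each kind of site, up to cubic symmetry. A direction $v$ is classed by the number $k$ of antiparallel directions $v'$ with $v\cdot v'<0$. A bond whose ends have classes $k$ and $k'$ is the middle bond of $kk'$ four-site chains.

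| Site (fraction) | $k=3$ | $k=4$ |
|---|---|---|
| L1₁ | $\pm110,\pm101,\pm011$ | |
| D4 | $\pm1\bar10,\pm10\bar1,\pm01\bar1$ | |
| I4₁/amd | $\pm110,\pm1\bar10$ | $101,\bar101,01\bar1,0\bar1\bar1$ |
| M (1/2) | $\pm110,\pm1\bar10$ | $\pm101,\pm011$ |
| M (1/2) | $\pm110,101,\bar101,01\bar1,0\bar1\bar1$ | |
| C (1/4) | | $\pm110,\pm101,\pm011,1\bar10,01\bar1,\bar101$ |
| C (3/4) | $011,\bar10\bar1,\pm01\bar1,\pm10\bar1$ | $1\bar10$ |

*Table 2. Antiparallel neighbours. The first kind of C site is that at which the three terms defining C agree.*

| | L1₁ | D4 | M | C | I4₁/amd |
|---|---|---|---|---|---|
| Bonds of class 33, 34, 44 | 3, 0, 0 | 3, 0, 0 | 3/2, 2, 0 | 3/2, 3/2, 3/4 | 2, 0, 2 |
| Four-site chains | 27 | 27 | 75/2 | 87/2 | 50 |
| Stars | 0 | 2 | 2 | 5/2 | 4 |
| Squares | 0 | 0 | 1/2 | 3/4 | 1 |
| Rhombi | 3 | 0 | 5/2 | 3 | 4 |
| Rectangles | 3 | 3 | 3/2 | 3/2 | 2 |
| Hexagons | 0 | 0 | 0 | 1 | 0 |
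| **Total of figures** | **33** | **32** | **44** | **209/4** | **61** |
| $33+28\bar\phi$ | 33 | 33 | 47 | 54 | 61 |

*Table 3. Numbers per site of the order-12 excitations with more than three spins.*

Stars, rhombi and hexagons can be read from Table 2. A star is a triple of antiparallel directions with sum zero. A rhombus is a parallel bond together with two opposite common neighbours, both antiparallel to it. A hexagon surrounds a site that has a star whose three opposite directions are parallel. Squares number $\bar\phi$, and rectangles follow from the explicit spin formulae.

The pressures of D4, M and C fall below the linear interpolation between L1₁ and I4₁/amd by $\xi^{12}$, $3\xi^{12}$ and $\frac74\xi^{12}$, with errors $O(\xi^{13})$. None of them can be a maximiser. The transition is therefore direct, and (7) locates it on curve (c). This completes the proof of the theorem.

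## 5. Discussion and conclusions

The zero-field model has five ordered phases that occupy open regions at low temperature. The theorem confirms the I4₁/amd phase discussed in [11] and shows that it meets both of its neighbours directly. No additional strip of the kind predicted in [10] exists at low temperature. At $J_2=J_1/2<0$ this is decided only at order $e^{-12|J_1|/T}$.

For $J_1>0$ and $J_2<-J_1$, the assignment of L1₁ in [11] must be replaced by D4 at sufficiently low temperature. The two structures have the same energy, but D4 contains tetrahedra of parallel spins, which are cheap to reverse. D4 does not fit the eight-site cell proposed in [11] for mean field theory, although it fits the 16-site cell.

When $\alpha=J_2/J_1$ is large and negative, with $J_1>0$, heating crosses curve (d) at

$$T^*=\frac{4J_1}{\ln2}\,\big[1+O(4^{-|\alpha|})\big].$$

D4 is stable below $T^*$, and L1₁ is stable from $T^*$ up to at least $|J_2|/K_0$. The model thus has an intermediate phase in temperature, lying between D4 and the paramagnet.

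We have not estimated $K_0$. The theorem does not reach the paramagnetic transition, and it does not say how far curve (d) extends towards $\alpha=-1$.

## Appendix A. Proof of the proposition

We follow the strategy of Bricmont and Slawny [6]: sum out the small excitations, then build contours on a scale that grows as the temperature falls. Lemma 1 supplies the control of the ground states.

We use Pirogov–Sinai theory in the form of [13, Theorem 3.1]. Consider a translation-invariant model of non-touching contours with matching labels from a finite set. A cube labelled $q$ has weight $e^{A_q}$, and a contour $\gamma$ of $|\gamma|$ cubes has weight $\rho(\gamma)$. Suppose these weights are $C^6$ in the parameters, with $|\partial^kA_q|\le C_0^{|k|}$ for $1\le|k|\le6$, and

$$|\partial^k\rho(\gamma)|\le|k|!\,(C_0|\gamma|)^{|k|}e^{(\max_qA_q-\tau)|\gamma|},\qquad 0\le|k|\le6. \tag{A1}$$

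If $\tau$ exceeds a constant $\tau_0$, the pressure is the maximum of functions that differ from the $A_q$, together with six derivatives, by at most $e^{-b(\tau-\tau_0)}$. Here $b>0$ depends only on the dimension.

Let $\ell=4\lceil e^{N\beta}\rceil$ with $N\ge31$, and let $e_1>0$ be the least energy of a defect. We choose large constants $n_0$, $L$ and $R$ in that order, then $\theta$ small, and finally $\beta$ large. We also add fields $\lambda_q$ of size at most $\ell^{-3}$. The field $\lambda_q$ couples to the indicator that the $5\times5\times5$ cube about a site shows $q$.

**Step 1: removing small defects.** Group the defects by linking those within distance $L$. Call a group *small* if it has at most $n_0$ members, and put $n=n(n_0)$.

Let $u$ be a defect in a small group. By compactness, for large $L$ the configuration agrees, within distance $100n$ of $u$, with one that has at most $n_0$ defects in all. By Lemma 1 it agrees there with a ground state $\omega_u$, except at $n$ sites or fewer. Let $X_u$ be the connected component of this disagreement that meets $u$.

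If $X_u$ and $X_{u'}$ overlap or interact, then $\omega_u$ and $\omega_{u'}$ differ at no more than $2n$ sites of a large common ball. They must agree near $X_u\cup X_{u'}$, since otherwise a finite isolated component of their difference would be annihilated by $P$. Hence $X_u=X_{u'}$.

Flipping the union of the $X_u$ therefore removes the group and creates no new defect. The flips lie within a distance of the group that is independent of $L$, and they are unique by Lemma 1.

Removing all small groups leaves a *reduced* configuration $\eta$, in which every group has more than $n_0$ defects. The configurations that reduce to $\eta$ form a hard-core gas of excitations of bounded size. The defect groups of these excitations lie more than $L$ from each other and from those of $\eta$. Each excitation has weight at most $e^{-e_1\beta/2}$.

**Step 2: summing the gas.** The convergent cluster expansion [14] gives $\eta$ the weight $\exp\sum_r\psi_r(\eta)$, where

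$$\psi_r=\psi_r^0+\sum_{Y\ni r}\psi_{r,Y},\qquad|\psi_{r,Y}|\le b_Y=e^{-a\beta|Y|}.$$

The term $\psi_r^0$ includes the energy and has range at most $R$. The sets $Y$ are connected subsets of $\mathbb Z^3$ with $|Y|\ge R/2$, and $\psi_{r,Y}$ depends only on the spins in $Y$. The constant $a>0$ is independent of $R$. We omit boundary terms, which do not affect the pressure.

If $e_1n_0>N$, the gas on a ground state contains every finite excitation of energy at most $N$. Its logarithm therefore agrees with the usual series to that order, and $\psi^0\simeq\pi+o(\xi^N)$.

We add the gradient terms to $\psi^0$ and average over the 32 translations of a period cell. This changes only boundary terms. Afterwards, the averaged form of (3) holds pointwise on ground states. For $q\in Q$, the value $\psi_r(q)=a_q$ is independent of $r$, and $a_q=s_q+o(\xi^N)$, also after differentiation. The constant in (3) is $a_*+o(\varepsilon)$, where $a_*=\max_qa_q$.

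**Step 3: contours.** Call a point of $\mathbb Z^3$ *$q$-correct* if $\eta=q$ on the cube of radius $R$ about it. Call it *incorrect* if this holds for no $q\in Q$.

At a $q$-correct site, subtract $\psi_{r,Y}(q)$ from each tail term and add it to $\psi^0_r$, which then equals $a_q$. The modified tail $\tilde\psi_{r,Y}$ vanishes unless the number $\nu_Y$ of incorrect points in $Y$ is positive. Write

$$e^{\tilde\psi_{r,Y}}=e^{-2b_Y\nu_Y}(1+\zeta_{r,Y}),\qquad0\le\zeta_{r,Y}\le e^{-a\beta|Y|/2}.$$

The first factors combine into a fixed factor, at most one, for each incorrect point. Expand the product of the second factors, and call the selected sets $Y$ *marked*.

Let $W$ be the union of the incorrect points and the marked sets. Tile space with blocks of side $\ell$, and call a block bad if it or a neighbouring block meets $W$. The contours are the components of the set of bad blocks, labelled by the adjoining crystals. All remaining interactions and constraints have range less than $\ell$. The weights therefore factorise, with $A_q=\ell^3a_q/2$.

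**Step 4: the Peierls bound.** Consider a contribution to $\rho(\gamma)$ with $k$ defects and $V$ incorrect points.

By compactness, each incorrect point lies within a bounded distance of a defect or of a site with $\chi_r=1$. Compactness also shows that, far enough from the defects, $\eta$ agrees locally with a ground state, so that (3) applies. The remaining $O(k)$ sites each gain at most $O(1+\theta\beta)$, while each defect costs at least $e_1\beta$. Relative to $e^{|\gamma|\max A_q}$, the contribution is thus at most

$$\exp\Big(-\tfrac12e_1\beta k-c'\varepsilon V-\tfrac12a\beta\sum_{\rm marked}|Y|\Big) \tag{A2}$$

for some $c'>0$. We split (A2) into two equal factors.

Each component of $W$ contains a component of the incorrect points, and that component contains a defect. Otherwise, filling its complement with the adjoining crystals would give a non-trivial finite modification of a crystal without defects, contrary to Lemma 1. Since $R>L$ and $\eta$ is reduced, the component contains more than $n_0$ defects.

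A component of $W$ with $j$ points makes at most $C'(1+j/\ell)$ blocks bad, where $C'$ is absolute. Since $\varepsilon\ell\ge e^\beta$, the first factor of (A2) is at most $\exp(-e_1\beta n_0|\gamma|/4C')$.

We sum the second factor over all contributions. By Lemma 1, the exterior label and the values of the defects determine the configuration. Stacking faults therefore carry no entropy beyond that of the defects. There are at most $C^j$ groups of $j$ defects, or connected sets of $j$ points, through a given point. The sum is at most

$$\exp\Big\{C\ell^3|\gamma|\Big(\sum_{j>n_0}C^je^{-e_1\beta j/4}+\sum_{j\ge R/2}C^je^{-a\beta j/4}\Big)\Big\}\le e^{|\gamma|}.$$

These bounds persist for complex shifts of $(K,\lambda)$ of size $\ell^{-3}$, at the cost of a bounded factor per block. Cauchy's estimate gives (A1) in the variables $\ell^3(K,\lambda)$, with $\tau=e_1\beta n_0/4C'-O(1)$. For large $n_0$ we have $\ell^{18}e^{-b\tau}=o(\xi^N)$, which proves the statements about $p_q$.

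**Step 5: Gibbs states.** The subgradients of $p$ in $\lambda$ at $\lambda=0$ are exactly the densities of the cube indicators in Gibbs states of period 4 [15]. Any other periodic Gibbs state can be averaged over $4\mathbb Z^3$ to give one of these.

Since $p=\max p_q$, the subgradients form the convex hull of the gradients of the maximisers. Moreover, $\partial p_q/\partial\lambda_{q'}=\delta_{qq'}+O(e^{-e_1\beta/2})$. Each maximiser is therefore stable, and in every periodic Gibbs state all other patterns have total density $O(e^{-e_1\beta/2})$. ∎

## Appendix B. Proof of Lemma 2

Throughout, $f$ equals the ground state on $X$ and zero elsewhere.

### B.1. The ray (1, −1)

Here $E=\sum_{i<j}\|(D_i-D_j)f\|^2$, and $D_1-D_2=(t_1-t_2)(1-t_1^{-1}t_2^{-1})$. Each coordinate plane that meets $X$ therefore costs at least 4. Equality requires the section to be a filled rectangle with sides along NN directions. Such a rectangle takes equally many values of its two coordinates.

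Suppose $X$ takes $m_i$ values of coordinate $i$. Then $E\le24$ gives $m_1+m_2+m_3\le6$. If the sum is at most 5, then $|X|\le m_1m_2m_3\le4$. If it is 6, every section is a rectangle. This forces $m_i=2$ and at most two sites per section, so again $|X|\le4$.

Also, $E=12|X|-4(\text{satisfied bonds in }X)+4(\text{unsatisfied bonds in }X)$. For three or four sites, $E\le24$ requires every pair to be a satisfied bond. A triangle containing an NNN bond cannot be fully satisfied, and (i) follows.

### B.2. The ray (−1, −1/2): at most four sites

Now

$$E=\|(D_1+D_2+D_3)f\|^2=6|X|+4\sum_{\rm NN}f_if_j+2\sum_{\rm NNN}f_if_j .$$

The cases $|X|\le3$ are immediate. For four sites, give NN bonds weight 2 and NNN bonds weight 1. Then $E\le12$ requires the antiparallel weight to exceed the parallel weight by at least 6.

With signs $+++-$, only the star achieves this. With signs $++--$, there are three cases, according to the number of antiparallel NN bonds.

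- *Four.* The diagonals have total weight at least 2, with equality only for the square and the rhombus.
- *Three.* If neither parallel pair interacts, we have a chain, and its ends do not interact. Otherwise two NNN bonds would have to meet, which would put an NN pair on a single sublattice.
- *Two.* The other two antiparallel pairs must be NNN, and the parallel pairs must not interact. Adjacent NNN edges would force an NN diagonal. Opposite ones give the rectangle.

In every case $E=12$.

### B.3. A planar estimate

Let $f\ne0$ be a finitely supported function on the triangular lattice with values in $\{0,\pm1\}$. Let $Uf$ and $\bar Uf$ be its sums over upward and downward triangles, and put $\mu=\sum|Uf|$.

Let $\Gamma$ be the plane bipartite graph on the occupied sites whose edges are the antiparallel NN pairs. Suppose it has $n$ vertices, $e$ edges and $s$ components. Let $j$ count the fully occupied upward triangles with mixed signs. Counting by triangles gives $3n=\mu+2(e-j)$, so $\mu\equiv n\pmod 2$.

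The bounded faces of each component have length at least 6, except for rhombi, of which there are at most $j$ in all. Let $b$ be the total length of the outer boundaries of the components. Euler's formula gives $2e\ge6(e-n+s)-2j+b$, that is,

$$b\le2\mu-2j-6s .$$

So $\mu\ge3$, and $\mu\le4$ allows only a single site or an antiparallel NN pair. If $\mu\le6$ and $n\ge3$, then $\mu\ge5$ and $\Gamma$ is connected. It is then either a rhombus, or has $j=0$ and is a tree on at most four vertices or a six-cycle. In each case its diameter is at most 3.

### B.4. Five or more sites

We show by induction on $|X|$ that a connected set with $|X|\ge5$ and $E\le12$ is an alternating hexagon.

Suppose first that every pair of sites interacts. Then $X$ contains an NNN pair and lies in its octahedron. Each site belongs to an outer octahedron on its own, which costs 1. At least two edges have parallel spins, and each costs 4 in the other octahedron containing it. Hence $E\ge13$.

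Otherwise $X$ occupies $m\ge3$ consecutive planes normal to some $\langle111\rangle$ direction. With layers $f_1,\dots,f_m$, we have $E=c_0+\dots+c_m$, where

$$c_0=\|Uf_1\|^2,\qquad c_i=\|\bar Uf_i+Uf_{i+1}\|^2,\qquad c_m=\|\bar Uf_m\|^2 .$$

By B.3, $c_0,c_m\ge3$. The trinomials $U$ and $\bar U$ are coprime but have a common zero. So no $c_i$ equals 1, and $c_i=0$ implies that $U$ divides $f_i$.

If $c_1=0$, then $U^2$ divides $Uf_1$. Three sides of the Newton polygon of $Uf_1$ then carry multiples of $(1+t)^2$. Each has squared norm at least 4 and end coefficients $\pm1$, so $c_0\ge9$. This forces $c_{m-1}=0$ and hence $c_m\ge9$, which is impossible. Thus $c_1\ge2$, and likewise $c_{m-1}\ge2$.

**Claim.** If $c_0+c_1\le6$, then $f_2$ has at most two sites.

*Proof.* The layer $f_1$ is a single site or an antiparallel pair. We have $\mu(f_2)\le c_0+c_1$, and the two sides have the same parity. If $f_2$ had three or more sites, equality would hold. Then $Uf_2$ would have the sign of $-\bar Uf_1$ on every triangle where the latter is non-zero.

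These triangles include two adjacent pairs of like sign that point in different directions. For a rhombus, all such pairs are parallel to its short diagonal. So $j=0$. Each of these triangles then contains a site of its own sign and none of the opposite sign. Moreover, any two sites of like sign have a common neighbour of the opposite sign.

If $f_1$ is a single site, the three triangles, say positive, form a triangular patch of six sites with no negative site. To meet all three, the positive sites must include two edge midpoints, a midpoint and the opposite corner, or two corners. Each such pair has all its common neighbours in the patch, a contradiction.

If $f_1$ is a pair, let $o$ be its common NN in layer 2, and let $a_1,\dots,a_6$ be the ring around $o$. The positive triangles are $\{a_1,a_2,a'\}$ and $\{o,a_2,a_3\}$. The negative ones are $\{o,a_4,a_5\}$ and $\{a_5,a_6,a''\}$. So $o$ is empty.

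If $a_2$ were empty, then $a_3$ and one of $a_1,a'$ would be positive with no occupied common neighbour. Hence $a_2$ is positive, and likewise $a_5$ is negative. A path of length at most 3 from $a_2$ to $a_5$ must start through $o$, $a_1$ or $a_3$. None of these is negative, a contradiction. ∎

If $c_0+c_1=5$, the claim and parity show that $f_1$ and $f_2$ are single sites. Deleting $f_1$ leaves a connected set of at least four sites with $E\le10$. This is excluded by B.2 and the induction hypothesis. The same applies at the other end.

So $c_0+c_1=c_{m-1}+c_m=6$, the layer $f_2$ has exactly two sites, and any remaining $c_i$ vanish. Since $U$ divides no binomial, $c_2\ne0$, and therefore $m=3$.

As $|X|\ge5$, we may suppose that $f_1$ is a pair, so that $c_1=2$. The entries of $\bar Uf_1+Uf_2$ sum to $3\sum f_2$, so the two sites of $f_2$ have opposite signs. They are not adjacent, because the first two layers would then form a four-site set of energy 10. Thus $\mu(f_2)=6$, and the sign condition in the claim places them at $a_2$ and $a_5$.

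A single site in layer 3 would give $c_2\ge6+3-4=5$, which is too large. So layer 3 is also a pair, and by the same argument it is the image of $f_1$ under inversion in $o$, with opposite signs. The six sites form an alternating regular hexagon about $o$, whose energy is $36-24=12$. ∎
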